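# The component sizes of a critical random graph with i.i.d. degrees: all limit laws and their domains of attraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal G_n$ be the configuration model on $n$ vertices whose degrees are independent with a fixed critical law $\nu$, other than the point mass at 2. We prove that the size of the largest component has a nondegenerate limit law, for some centering and scaling, if and only if the truncated third moment of $\nu$ varies regularly. Write $2-\alpha$ for the index, so that $\alpha\in[1,2]$. The rescaled sequence of component sizes then converges in $\ell^p$ exactly for $p>1+1/\alpha$. For $\alpha>1$ the limits are those found by Joseph, and we prove a local limit theorem. For $\alpha=1$ the limit is a Poisson process, and the largest component has a Fréchet limit. For every critical $\nu$ we also determine the range of the largest component and the logarithmic asymptotics of its lower tail. All results hold for the simple graph as well.

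## 1. Introduction

### 1.1. Overview

Aldous [1] proved that the component sizes of the Erdős–Rényi graph $G(n,1/n)$, divided by $n^{2/3}$, converge to the excursion lengths of a Brownian motion with parabolic drift. For graphs with prescribed degrees, Molloy and Reed [22] located the critical point: the degree $D$ of a typical vertex satisfies $\mathbb E[D(D-2)]=0$. The behavior at this point depends on the tail of $D$.

Joseph [19] considered i.i.d. degrees and obtained scaling limits in $\ell^2$ in two cases: $\mathbb E[D^3]<\infty$, and $\mathbb P(D=k)\sim ck^{-\gamma}$ with $3<\gamma<4$. Riordan [24] treated bounded degrees throughout the critical window. Dhara, van der Hofstad, van Leeuwaarden and Sen treated deterministic degrees with a convergent third moment [7], and with regularly varying tails in the range $3<\gamma<4$ [8]. Conchon-Kerjan and Goldschmidt [4] obtained the limit of the components as metric spaces in Joseph's two cases. Both [4] and [8] prove Joseph's conjecture on the simple graph. Under weaker assumptions, Hatami and Molloy [12] and van der Hofstad, Janson and Luczak [13] found the order of the largest component, provided that no vertex contributes a positive fraction of the sum of the cubed degrees.

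These works give sufficient conditions. They leave open which degree laws admit a limit, and whether other limits can occur. We answer both questions for i.i.d. degrees.

### 1.2. The present model

Let $D$ have law $\nu=(\nu_k)_{k\ge1}$ and mean $\mu$. Throughout, we assume only that
$$
\mathbb E[D^2]<\infty,\qquad \mathbb E[D(D-2)]=0,\qquad \nu_2<1. \tag{1.1}
$$
Take $n$ independent copies of $D$, conditioned to have an even sum. The multigraph $\mathcal G_n$ is obtained by matching the corresponding half-edges uniformly at random. The graph $\mathcal{SG}_n$ is $\mathcal G_n$ conditioned to be simple.

Our main result is that the largest component has a limit law if and only if the size-biased degree lies in the domain of attraction of a stable law, of index $\alpha\in[1,2]$. Convergence in $\ell^2$ is known when the third moment is finite, and should be regarded as known for $1<\alpha<2$ [4, 8, 19]. We add the following:

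- the necessity of the condition;
- the two boundary classes, namely $\alpha=2$ with infinite third moment, and $\alpha=1$;
- the optimal range of $\ell^p$ topologies, and a local limit theorem;
- estimates on the largest component that hold for every $\nu$.

The Fréchet limit for $\alpha=1$ resembles the subcritical behavior found by Janson [15], and the condensation in critical Cauchy trees found by Kortchemski and Richier [20].

We represent the component counts as conditioned Poisson variables. This is a classical device [2]. Related enumerative methods were used for $G(n,p)$ by Łuczak, Pittel and Wierman [21], Pittel [23], and Janson and Spencer [18]. The local limit theorem for that model is due to van der Hofstad, Kager and Müller [14]; for its lower tail, see [23] and [5]. We count connected graphs through their kernels, following Wright [26] and Janson, Knuth, Łuczak and Pittel [17]. For versions with degree constraints see [6, 9], and for the kernels of stable graphs see [11].

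Section 2 states the results. Sections 3 and 4 set up the Poisson representation, with estimates that need no regularity of $\nu$. Section 5 applies it to the largest component. Sections 6 and 7 prove sufficiency and necessity, and Section 8 deals with $\mathcal{SG}_n$. Three lemmas on regular variation are proved in the Appendix.

## 2. Formulation of the main results

By (1.1), $\nu_1>0$ and $\mathbb P(D\ge3)>0$. Put
$$
\delta=\gcd\{k-1:\nu_k>0\},\qquad d=\gcd(2,\delta).
$$
Thus $d=2$ exactly when all degrees are odd, and we always take $n\in d\mathbb N$. Let $\mathcal C_n=(C_{n,1},C_{n,2},\dots)$ list the component sizes of $\mathcal G_n$ in nonincreasing order, followed by zeros. The *excess* of a component is its number of edges minus its number of vertices. Let $X_{n,j}$ be the excess of the $j$th largest component, with ties broken arbitrarily.

**Theorem 2.1.** *The following are equivalent.*

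1. *For some $a'_n\in\mathbb R$ and $b'_n>0$, $(C_{n,1}-a'_n)/b'_n$ converges in distribution to a nondegenerate limit.*
2. *For some $b'_n>0$, $C_{n,1}/b'_n$ converges in distribution to a finite limit that is not a.s. zero.*
3. *The function $M(x)=\sum_{k\le x}k^3\nu_k$ varies regularly at infinity.*

Since $M(x)=o(x)$, the index of $M$ is then $2-\alpha$ for some $\alpha\in[1,2]$. We call this condition $(\mathrm R_\alpha)$, and put
$$\rho=1+1/\alpha .$$
The condition says that $(k\nu_k/\mu)_k$ is in the domain of attraction of a stable law of index $\alpha$ [10, XVII.5]. For $\alpha<2$, it means that $\mathbb P(D>x)$ varies regularly with index $-\alpha-1$.

To describe the limits, let
$$
g(z)=\mathbb E[z^D],\qquad f=g'/\mu,\qquad \Psi(v)=f(1-v)-(1-v).
$$
If $\alpha>1$, define $a_n$ by $\mu n\Psi(1/a_n)=a_n$. If $\alpha=1$, choose $a_n$ with $n\mathbb P(D>a_n)\to1$. In both cases set $b_n=1/\Psi(1/a_n)$.

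For $\alpha\in(1,2]$, let $Y$ be the càdlàg process with independent increments such that
$$
\mathbb E[e^{-\lambda Y_t}]=\exp\int_0^t\big((\lambda+s)^\alpha-s^\alpha\big)\,ds ,\qquad \lambda\ge0 .
$$
Let $\xi^\alpha=(\xi^\alpha_j)_{j\ge1}$ be the ranked lengths of its excursions above its running infimum. For $\alpha=1$, let $\xi^1$ be the ranked points of a Poisson process on $(0,\infty)$ with intensity $2t^{-3}dt$. In particular, $\mathbb P(\xi^1_1\le y)=e^{-1/y^2}$.

Theorems 2.1 and 8.3 of [19] state that $\mathcal C_n/b_n\to\xi^\alpha$ in distribution in $\ell^2$ when $\mathbb E[D^3]<\infty$ (with $\alpha=2$), or when $\nu_k\sim ck^{-\alpha-2}$ with $1<\alpha<2$. Indeed, in these cases $\Psi(v)\sim c'v^\alpha$, and the limit process of [19] has log-Laplace transform $c'\int_0^t((\lambda+s/\mu)^\alpha-(s/\mu)^\alpha)\,ds$. A linear change of time and space turns it into $Y$. We use this result only to identify our limit.

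**Theorem 2.2.** *Under $(\mathrm R_\alpha)$, $\mathcal C_n/b_n$ converges in distribution to $\xi^\alpha$ in $\ell^p$ for every $p>\rho$. The entries of $\xi^\alpha$ have atomless laws and are a.s. positive and distinct. Moreover, $\sum_j(\xi_j^\alpha)^\rho=\infty$ a.s.*

**Theorem 2.3.** *Assume $(\mathrm R_\alpha)$ with $\alpha>1$. There are constants $\gamma_s>0$, $s\ge-1$, and a continuous function $G_y(t)$, given by (6.2), which depend only on $\alpha$ and have the following property. Fix $t_1>\dots>t_r>0$ and integers $s_1,\dots,s_r\ge-1$. If $k_i/b_n\to t_i$ and $k_i+2s_i\in\delta\mathbb Z$, then*
$$
(b_n/\delta)^r\,\mathbb P(C_{n,i}=k_i,\ X_{n,i}=s_i\text{ for }i\le r)\longrightarrow G_{t_r}(t_1+\dots+t_r)\prod_{i=1}^r\gamma_{s_i}t_i^{s_i\rho-1}.
$$
*Summing the right side over $s_1,\dots,s_r$ gives the density of $(\xi^\alpha_i)_{i\le r}$. If $\delta=1$, the total variation distance between $(C_{n,i})_{i\le r}$ and $(\lceil b_n\xi^\alpha_i\rceil)_{i\le r}$ tends to zero.*

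The congruence is forced, because $k+2s$ is the sum of $\deg(v)-1$ over a component of size $k$ and excess $s$.

**Remark 2.1.** Here are three examples, with the mass at 1 chosen to make $\nu$ critical.

- If $\nu_k\sim ck^{-4}$, then $\alpha=2$ and $b_n\sim\mu(6/c)^{1/3}n^{2/3}(\log n)^{-1/3}$.
- If $\nu_k\sim ck^{-3}(\log k)^{-1-\beta}$ with $\beta>0$, then $\alpha=1$ and $b_n\sim\mu\beta\,(n/2c)^{1/2}(\tfrac12\log n)^{(\beta-1)/2}$. For $\beta<1$ the largest component is of smaller order than $\sqrt n$.
- If $\nu$ is carried by the powers of 2 and $\nu_{2^j}\sim c2^{-5j/2}$, no normalization gives a nondegenerate limit.

The last estimates require no regularity. Let $T$ be the size of a branching tree in which the root has offspring generating function $g$ and every other vertex has offspring generating function $f$. Put $q_k=\mathbb P(T=k)$, and
$$
\kappa(x)=\sum_{k>x}\frac{q_k}{k},\qquad
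J(x)=\max_{\theta\in\mathbb R}\Big\{\theta+\kappa(0)-\sum_{k\le x}\frac{q_k}{k}e^{\theta k}\Big\}\quad(x\ge2). \tag{2.1}
$$

**Theorem 2.4.** *Let $\nu$ be any law satisfying (1.1).*

*(a) There are a constant $K$ and a function $\varepsilon(x)\to0$ such that, for all $n,x\ge K$,*
$$
K^{-1}e^{-(1+\varepsilon(x))nJ(x)}\le\mathbb P(C_{n,1}\le x)\le Ke^{-nJ(x)} .
$$

*(b) For any sequence $(x_n)$, the probability $\mathbb P(C_{n,1}\le x_n)$ tends to 0 if and only if $n\kappa(x_n)\to\infty$. It tends to 1 if and only if $n\kappa(x_n)\to0$.*

**Theorem 2.5.** *Theorems 2.1–2.4 hold for $\mathcal{SG}_n$, with the same normalizations and limits.*

Below, $c$ and $K$ are positive constants that depend on $\nu$ and on parameters declared fixed. They may change from line to line, and $\asymp$ denotes equality up to such constants. Statements about sequences also hold along subsequences. We use Karamata's theorems, the monotone density theorem and Potter's bounds as in [3, Chapter 1].

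## 3. The component weights

### 3.1. The branching process

Let $\tau$ be the total progeny of a Galton–Watson tree with offspring generating function $f$, and let $h(z)=\mathbb E[z^\tau]$. Then $h=zf(h)$ and $\mathbb E[z^T]=zg(h)$. Put
$$
Q=zf'(h),\qquad R=\frac1{1-Q},\qquad u(\lambda)=1-h(e^{-\lambda}),\qquad m(x)=\sum_{k\le x}kq_k .
$$
With $\vartheta=z\,\frac{\partial}{\partial z}$, we have
$$
\vartheta h=hR,\qquad \sum_k(k-1)q_kz^k=\mu h^2R=\vartheta(\mu h^2/2). \tag{3.1}
$$
Integrating the second identity gives $\kappa(0)=1-\mu/2$.

**Lemma 3.1.** *Uniformly for $0<\lambda\le\lambda'\le4$ and $2\le y\le x$,*
$$
\Psi(u(\lambda))\asymp\lambda,\qquad R(e^{-\lambda})\asymp\frac1{\Psi'(u(\lambda))}\asymp\frac{u(\lambda)}\lambda,\qquad u(\lambda)\le K\sqrt{\lambda/\lambda'}\,u(\lambda'),
$$
$$
m(x)\asymp\mathbb E[T\wedge x]\asymp xu(1/x),\qquad m(x)\le K\sqrt{x/y}\;m(y).
$$
*As $\lambda\to0$, we have $\Psi(u(\lambda))\sim\lambda$, $R(e^{-\lambda})\sim1/\Psi'(u(\lambda))\to\infty$ and $\sum_kkq_ke^{-\lambda k}\sim\mu R(e^{-\lambda})$. In particular, $\mathbb E[T]=\infty$.*

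*Proof.* We have $\Psi(0)=\Psi'(0)=0$, and $\Psi''$ is positive and nonincreasing on $(0,1)$. Hence $\Psi(v)\le v\Psi'(v)\le2\Psi(v)$, and $\Psi(v)/v^2$ is nonincreasing. For $z=e^{-\lambda}$ and $u=u(\lambda)$,
$$
\Psi(u)=(e^\lambda-1)h(z),\qquad 1/R(z)=1-z+z\Psi'(u).
$$
Since $1-z\le Ku\Psi'(u)$, these identities and (3.1) give the first line and the asymptotic statements.

For $x\ge1$, we have $\mathbb E[T\wedge x]\asymp x(1-\mathbb E e^{-T/x})\asymp xu(1/x)$. For $0<\eta<1$ and $x\ge1/\eta$, it follows that
$$
m(x)\ge\mathbb E[T\wedge\eta x]-\eta x\,\mathbb P(T>x)\ge(c\sqrt\eta-\eta)\,\mathbb E[T\wedge x].
$$
Fix $\eta$ small. The range $2\le x\le1/\eta$ is covered by $q_2>0$. The bound on $m(x)/m(y)$ now follows from the bound on $u$. ∎

We shall often use the quantity
$$
N_n(x)=\frac{nm(x)}{x^2},\qquad\text{which satisfies }\ N_n(x)\le K(y/x)^{3/2}N_n(y)\ \text{ for }2\le y\le x. \tag{3.2}
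$$
The maximum in (2.1) is attained at the unique $\theta_x>0$ with
$$
\sum_{k\le x}q_ke^{k\theta_x}=1. \tag{3.3}
$$

**Lemma 3.2.** *For $x\ge2$, we have $\theta_x\le K/x$ and*
$$
\kappa(x)+\tfrac12\theta_x^2m(x)\le J(x)\le K\kappa(x),\qquad \kappa(x)\le Km(x)/x^2 .
$$
*For $k\ge3$, the decrement $j_k=J(k-1)-J(k)$ satisfies*
$$
q_ke^{k\theta_k}\le kj_k\le q_ke^{k\theta_{k-1}}. \tag{3.4}
$$

*Proof.* By (3.3) and Lemma 3.1, $\theta_xm(x)\le\mathbb P(T>x)\le Km(x)/x$. This bounds $\theta_x$ and $\kappa(x)$. With $\chi(t)=te^t-e^t+1$, equation (3.3) also gives
$$
J(x)=\kappa(x)+\sum_{k\le x}\frac{q_k}k\,\chi(k\theta_x). \tag{3.5}
$$
Since $t^2/2\le\chi(t)\le t^2e^t/2$ for $t\ge0$, we obtain the lower bound on $J$, and $J(x)\to0$. To get (3.4), use $\theta_k$ as a trial value for $J(k-1)$, and $\theta_{k-1}$ as a trial value for $J(k)$. Summing the resulting upper bounds on $j_k$ gives $J\le K\kappa$. ∎

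### 3.2. Connected configurations

A *configuration* on a finite vertex set consists of degrees $d_v$ and a perfect matching of the half-edges $(v,i)$, $1\le i\le d_v$. If it has $l$ edges, give it weight $\mu^{-l}\prod_v\nu_{d_v}$. Let $k!\,w_{k,s}$ be the total weight of the connected configurations on $\{1,\dots,k\}$ with excess $s$. Put $W_s(z)=\sum_kw_{k,s}z^k$.

**Lemma 3.3.** *We have $w_{k,-1}=q_k/k$ and $W_0=\sum_{l\ge1}Q^l/(2l)=\frac12\log R$. For $s\ge1$,*
$$
W_s=\sum_{v=1}^{2s}\frac{(R/\mu)^{v+s}}{v!}\sum_{\substack{d_1,\dots,d_v\ge3\\ d_1+\dots+d_v=2(v+s)}}\mathrm{con}(d_1,\dots,d_v)\prod_{i=1}^v\frac{zg^{(d_i)}(h)}{d_i!}, \tag{3.6}
$$
*where $\mathrm{con}(d_1,\dots,d_v)$ is the number of connected matchings with these degrees.*

*Proof.* Consider a tree hanging from a given half-edge, including the attaching edge. Its exponential generating function solves $y=zg'(y)/\mu$, so it equals $h$. A vertex with $i$ ordered free half-edges, and trees hanging from all its other half-edges, therefore has generating function $zg^{(i)}(h)$.

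The case $i=0$ counts rooted trees. A cycle of length $l$, rooted at one of its $2l$ half-edges and carrying trees, has generating function $Q^l$.

For $s\ge1$, prune the trees and suppress the vertices of degree 2. This leaves a kernel with $v\le2s$ vertices, all of degree at least 3, and $v+s$ edges. Its vertices and half-edges can be labeled in $v!\prod_i d_i!$ ways. Each kernel edge stands for a path carrying trees, with generating function $\mu^{-1}\sum_{l\ge0}Q^l=R/\mu$. ∎

**Lemma 3.4.** *There is $\varepsilon_0\in(0,1/4)$ such that the following hold for $x\ge2$.*

*(a) We have $\sum_{k\le x}kw_{k,0}\le Kx$, and*
$$
\Big|\sum_{k\le x}w_{k,0}e^{k\theta_x}-W_0(e^{-1/x})\Big|\le K\log\frac{R(e^{-1/x})}{R(e^{-2/x})}=O(1).
$$

*(b) For $1\le s\le\varepsilon_0n$,*
$$
n^{-s}\sum_{k\le x}w_{k,s}\le\Big(\frac K{N_n(x)\sqrt s}\Big)^s+2^{-s}\mathbf 1_{s>x}.
$$

*Proof.* (a) The logarithm equals $2\sum_kw_{k,0}(e^{-k/x}-e^{-2k/x})$, and it is bounded by Lemma 3.1. The difference $e^{-k/x}-e^{-2k/x}$ is at least $ck/x$ for $k\le x$, and at least $ce^{-k/x}$ for $k>x$. Both claims follow, since $\theta_x\le K/x$.

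(b) Let $z=e^{-\lambda}$ with $\lambda\le1$, and let $u=u(\lambda)$. Expanding $g''$ at $h$ gives
$$
z\sum_{i\ge3}g^{(i)}(h)\frac{u^i}{i!}\le zu^2\big(g''(1)-g''(h)\big)\le\frac{\mu u^2}R .
$$
Also, $\mathrm{con}(d_1,\dots,d_v)\le(6s)^{v+s}$. The inner sum in (3.6) is therefore at most $(6s)^{v+s}u^{-2(v+s)}(\mu u^2/R)^v$. Hence
$$
W_s(e^{-\lambda})\le\Big(\frac{6e^6sR}{\mu u^2}\Big)^s\le\Big(\frac{Ks}{\lambda u(\lambda)}\Big)^s .
$$
Now use $\sum_{k\le x}w_{k,s}\le e^{\lambda x}W_s(e^{-\lambda})$. For $s\le x$, take $\lambda=s/x$ and note that $u(s/x)\ge c\sqrt s\,m(x)/x$. For $s>x$, take $\lambda=1$. The resulting bound $(Ks/n)^s$ is at most $2^{-s}$ if $\varepsilon_0$ is small. ∎

## 4. Poissonization

### 4.1. An exact identity

Put $\Lambda_{k,s}=n^{-s}w_{k,s}\mathbf 1_{s\le\varepsilon_0n}$. Let $\mathcal E_n$ be the event that every component has excess at most $\varepsilon_0n$. For large $n$,
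$$
\mathbb P(\mathcal E_n^c,\ C_{n,1}\le n^{3/4})\le e^{-cn}. \tag{4.1}
$$
Indeed, on this event some set of at most $n^{3/4}$ vertices has $2l\ge2\varepsilon_0n$ half-edges, its complement has $2l'\ge n/2$ half-edges, and no edge joins the two. There are $e^{o(n)}$ sets of this size. Given the degrees, the probability for one of them is
$$(2l-1)!!\,(2l'-1)!!/(2l+2l'-1)!!\le2^{-\min(l,l')}.$$

Given $x\ge2$, write $\theta=\theta_x$ and $J=J(x)$. Let $\Pi_{k,s}$, for $k\le x$ and $s\ge-1$, be independent Poisson variables with means $\Lambda_{k,s}e^{\theta k}$. Set
$$
V=\sum k\,\Pi_{k,s},\qquad S=\sum s\,\Pi_{k,s},\qquad L=\sum_{k\le x,\ s\ge0}\Lambda_{k,s}e^{\theta k},
$$
$$
\sigma^2=n\sum_{k\le x}kq_ke^{\theta k}\asymp nm(x),\qquad B=\sqrt{\mu n}\,e^L/\sigma .
$$
The trees ($s=-1$) contribute to $V$ a variable with mean $n$ and variance $\sigma^2$. Note that $V\in d\mathbb Z$.

The probability that $n$ independent degrees have an even sum is $p_n=(1+g(-1)^n)/2$, which tends to $d/2$. For $l\ge1$, define
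$$
\omega_n(l)=\frac{n!\,e^n}{p_n\,n^{n+1/2}}\cdot\frac{(\mu n)^le^{-\mu n/2}}{(2l-1)!!},
$$
and put
$$
G_{n,x}(k,s)=\sqrt n\,e^{\theta k-nJ+L}\;\mathbb E\big[\omega_n(n+s+S);\ V=n-k\big].
$$

**Proposition 4.1.** *Let $r\ge0$. Count the ordered $r$-tuples of distinct components, with sizes $k_1,\dots,k_r$ and excesses $s_1,\dots,s_r$, such that all other components have size at most $x$. The expectation of this count on $\mathcal E_n$ is*
$$
G_{n,x}\Big(\sum_ik_i,\sum_is_i\Big)\prod_{i=1}^r\Lambda_{k_i,s_i}.
$$
*In particular, $\mathbb P(C_{n,1}\le x,\ \mathcal E_n)=G_{n,x}(0,0)$.*

*Proof.* The probability of a configuration with $l$ edges is its weight times $\mu^l/(p_n(2l-1)!!)$. Let $(z_{k,s})$ be nonnegative integers with $\sum kz_{k,s}=n$, and put $l=n+\sum sz_{k,s}$. The configurations with $z_{k,s}$ components of each type $(k,s)$ have total weight $n!\prod w_{k,s}^{z_{k,s}}/z_{k,s}!$. Since $\kappa(0)=1-\mu/2$, their probability on $\mathcal E_n$ is
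$$
\sqrt n\,e^{-n\kappa(0)}\,\omega_n(l)\prod_{k,s}\frac{\Lambda_{k,s}^{z_{k,s}}}{z_{k,s}!}.
$$
Multiply by the number of choices of the $r$-tuple. The product becomes $\prod_i\Lambda_{k_i,s_i}$ times the same product for the array $z'$ of the remaining components. If $z'$ is supported on sizes at most $x$, the latter product equals
$$
\mathbb P(\Pi=z')\exp\Big(n\sum_{k\le x}\frac{q_k}ke^{\theta k}+L-\theta n+\theta\sum_ik_i\Big).
$$
Sum over $z'$ and use (2.1). ∎

### 4.2. A local estimate

Let $I(y)=y\log y-y+1$, so that $0\le I(y)\le(y-1)^2$. By Stirling's formula,
$$
\omega_n(l)\asymp\exp\Big(-\frac{\mu n}2I\Big(\frac{2l}{\mu n}\Big)\Big), \tag{4.2}
$$
and the ratio of the two sides tends to $2\sqrt\pi/d$ as $n,l\to\infty$.

The expected number of trees in $\Pi$ is $n(\kappa(0)+\theta-J)$. Accordingly, define $\bar S$ by
$$
n+S=\frac{\mu n}2+n(J-\theta)+\sqrt n\,\bar S. \tag{4.3}
$$
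By Lemma 3.2,
$$
(J-\theta)^2\le J\cdot\big(J+2/m(x)\big). \tag{4.4}
$$
We have $q_2>0$, and $q_{k+1}>0$ whenever $\nu_k>0$. We may therefore fix $x_0$ with $\gcd\{k\le x_0:q_k>0\}=d$.

**Lemma 4.2.** *Fix $N_0>0$. Suppose that $x\ge x_0$ and $N_n(x)\ge N_0$.*

*(a) We have $B\asymp1$, and $G_{n,x}(k,s)\le Ke^{\theta k-nJ}$ for all $k$ and $s$.*

*(b) Suppose that $x\to\infty$ and that $(V-n)/\sigma$ converges in distribution. The limit has a continuous density $\varphi$. If $k\in d\mathbb Z$ and $k/\sigma\to y$, the measures $\sigma\,\mathbb P(\bar S\in\cdot\,,\ V=n-k)$ converge weakly to $d\cdot\varphi(-y)$ times the centered normal law of variance $\kappa(0)$. If in addition $nJ$ is bounded, then for fixed $s$,*
$$
G_{n,x}(k,s)=Be^{\theta k-nJ}\big(\sqrt{2\pi}\,\varphi(-y)+o(1)\big). \tag{4.5}
$$

*(c) If $x\to\infty$ and $N_n(x)\to\infty$, then $(V-n)/\sigma$ converges to the standard normal law.*

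*Proof.* (a) Lemmas 3.1 and 3.4 give $e^L\asymp R(e^{-1/x})^{1/2}\asymp m(x)^{1/2}$. Hence $B\asymp1$.

We claim that, for $|t|\le\pi/d$,
$$
E(t):=n\sum_{k\le x}\frac{q_k}k(1-\cos kt)\ge c\min\big(|\sigma t|^2,|\sigma t|^{3/2}\big). \tag{4.6}
$$
The hypothesis on $N_n(x)$ gives $x\le K\sigma$. For $0<|t|\le1/2$, Lemma 3.1 gives
$$
E(t)\ge cnt^2\,m(x\wedge|t|^{-1})\ge c\sigma^2t^2\min\big(1,|xt|^{-1/2}\big),
$$
which implies (4.6). For $1/2\le|t|\le\pi/d$, the choice of $x_0$ gives $E(t)\ge cn$. This suffices, since $\sigma^2\le Kn\sqrt x\le Kn\sqrt\sigma$.

As $1-\cos(a-b)\ge\frac12(1-\cos a)-\frac12b^2$, the trees alone give
$$
\big|\mathbb E\,e^{itV+i\eta\bar S}\big|\le\exp\big(-\tfrac12E(t)+\tfrac12\eta^2\big). \tag{4.7}
$$
Fourier inversion with $\eta=0$ yields $\sup_v\mathbb P(V=v)\le K/\sigma$. Since $\omega_n$ is bounded, (a) follows.

(b) By Lemma 3.4(b), the components with $s\ge1$ contribute to $S$ a variable of bounded mean. They can be ignored in $\bar S$.

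Put $\mathsf e(a)=e^{ia}-1-ia$. The centered contribution of the trees to $((V-n)/\sigma,\bar S)$ has log-characteristic function
$$
n\sum_{k\le x}\frac{q_k}ke^{\theta k}\,\mathsf e\Big(\frac{tk}\sigma-\frac\eta{\sqrt n}\Big).
$$
We have $|\mathsf e(a+b)-\mathsf e(a)-\mathsf e(b)|\le|ab|$. Separating the two variables thus costs at most $|t\eta|\sqrt n/\sigma$, which tends to 0. The term in $\eta$ tends to $-\kappa(0)\eta^2/2$. Hence $\bar S$ is asymptotically normal and asymptotically independent of $(V-n)/\sigma$.

Now apply dominated convergence, using (4.6) and (4.7), to
$$
\sigma\,\mathbb E[e^{i\eta\bar S};V=n-k]=\frac d{2\pi}\int_{-\pi\sigma/d}^{\pi\sigma/d}e^{itk/\sigma}\,\mathbb E\big[e^{it(V-n)/\sigma+i\eta\bar S}\big]\,dt .
$$
The same bounds show that $\varphi$ exists and is continuous. Lévy's continuity theorem gives the weak convergence.

If $nJ$ is bounded, then $\sqrt n(J-\theta)\to0$ by (4.4). Hence $\omega_n(n+s+S)\to(2\sqrt\pi/d)e^{-\bar S^2/\mu}$, locally uniformly in $\bar S$. The integral of $e^{-t^2/\mu}$ against the limiting normal law is $(1+2\kappa(0)/\mu)^{-1/2}=\sqrt{\mu/2}$. This gives (4.5).

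(c) Here $x/\sigma\to0$, so the central limit theorem applies to the trees. By Lemma 3.4, the other components contribute to $V$ a variable of mean $O(x)$. ∎

## 5. The largest component for an arbitrary degree law

### 5.1. The lower tail

*Proof of Theorem 2.4(a).* We may assume that $x$ is an integer and $n$ is large. By Lemma 4.2(b) and (c), there is an integer $A\ge x_0$ such that
$$
\sigma\,\mathbb P(V=n,\ |\bar S|\le1)\ge c\qquad\text{whenever }x\ge A\text{ and }N_n(x)\ge A .
$$
Enlarge $A$ so that $J(A)$ is smaller than the constant in (4.1).

Suppose that $x\ge A$ and $N_n(x)\ge A$. Then $x\le Kn^{2/3}$ by (3.2). The upper bound follows from Proposition 4.1, Lemma 4.2(a) and (4.1). On $\{V=n,\ |\bar S|\le1\}$, equations (4.2)–(4.4) give
$$\omega_n(n+S)\ge ce^{-\varepsilon(x)nJ(x)},\qquad \varepsilon(x)=K\big(J(x)+1/m(x)\big).$$
Since $B\asymp1$, the lower bound follows.

Suppose instead that $x\ge A$ and $N_n(x)<A$. Then $nJ(x)\le KA$, so the upper bound is trivial. Let $x'$ be the largest integer in $[A,x]$ with $N_n(x')\ge A$. Then $N_n(x')\le4N_n(x'+1)<4A$. The first case gives $\mathbb P(C_{n,1}\le x)\ge\mathbb P(C_{n,1}\le x')\ge c$. ∎

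### 5.2. The upper tail

The first lemma uses an exploration with exponential clocks, as in [1, 19].

**Lemma 5.1.** *If $N_n(x_n)\to0$, then $\mathbb P(C_{n,1}>x_n)\to0$.*

*Proof.* Let $a$ solve $\mu n\Psi(1/a)=a$, and let $b=\mu n/a=1/\Psi(1/a)$. Then $a\to\infty$ and $a=o(b)$. By Lemma 3.1, $u(1/b)\asymp1/a$, so $N_n(b)\asymp1$. By (3.2), $x_n/b\to\infty$. It thus suffices to prove that $C_{n,1}/b$ is tight.

Let $j=\lceil a\rceil$. Declare the half-edges of the vertices $1,\dots,j$ active, and explore their components by pairing one active half-edge at a time. New vertices appear in degree-biased order. We realize this order by independent exponential clocks with rates $D_i$, $i>j$.

Fix $A\ge2$ and put $v=A/a$. Let $I_i$ indicate that clock $i$ rings by time $-\log(1-v)$. Discovering vertex $i$ changes the number of active half-edges by $D_i-2$, and any other pairing lowers that number. Hence, if
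$$
\sum_{i\le j}D_i+\sum_{i>j}(D_i-2)I_i<0, \tag{5.1}
$$
the exploration stops with at most $j+\sum_iI_i$ vertices.

We compute with unconditioned degrees, at the cost of a factor $1/p_n$. The derivative in $v$ of $\mathbb E[(D-2)(1-(1-v)^D)]$ is $-\mu((1-v)\Psi'(v)+\Psi(v))$. Therefore
$$
\mathbb E[(D_i-2)I_i]\le-\mu(1-v)\Psi(v).
$$
Since $1-(1-v)^k\le3(1-(1-v)^{k-2})$ for $k\ge3$, we also have
$$
\mathbb E[(D_i-2)^2I_i]\le v+3\mu\Psi'(v)\le K\Psi(v)/v .
$$
By convexity, $n\Psi(v)\ge Aa/\mu$. Chebyshev's inequality shows that the second sum in (5.1) is below $-cAa$, except with probability $K/(nv\Psi(v))\le K/A^2$. Here $n$ is large, and $c,K$ do not depend on $A$.

The first sum in (5.1) has mean $\mu j$, and $\sum_iI_i$ has mean at most $Ab$. By Markov's inequality, the components of $1,\dots,j$ have at most $A^2b$ vertices in total, except with probability $K/A$. By exchangeability, the probability that $C_{n,1}>A^2b$ and that a uniformly chosen largest component avoids $1,\dots,j$ is at most $e^{-jA^2b/n}\le e^{-\mu A^2}$. Let $A\to\infty$. ∎

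**Lemma 5.2.** *Suppose that $x=x_n\to\infty$ and $x^2\kappa(x)/m(x)\to0$. Then $x\theta_x\to0$, and for every fixed $y>0$,*
$$
m(yx)\sim m(x)\sim\mu R(e^{-y/x}).
$$
*If also $N_n(x)\to\infty$, then $B\to1$. If moreover $nJ(x)$ is bounded, then $\mathbb P(C_{n,1}\le x)=e^{-nJ(x)}+o(1)$.*

*Proof.* The first claim follows from Lemma 3.2.

Let $\pi_n$ be the measure with mass $kq_k/m(x)$ at $k/x$ for each $k$. Then $\pi_n[0,1]=1$, and $\pi_n(1,y]\le y^2x^2\kappa(x)/m(x)\to0$ for $y>1$. Any subsequential vague limit $\pi$ is thus a probability measure on $[0,1]$. By Lemma 3.1, $\pi[0,y]\ge c\sqrt y$ for $y\le1$, and $\pi_n[0,y]\le K\sqrt y$ for $y\ge1$. The last bound gives convergence of Laplace transforms along the subsequence:
$$
\mu R(e^{-\lambda/x})/m(x)\to\int e^{-\lambda y}\,\pi(dy),\qquad\lambda>0 .
$$

Since $R=e^{2W_0}$, the function $\lambda\mapsto R(e^{-(1+\lambda)/x})/R(e^{-1/x})$ is the Laplace transform of a compound Poisson law. So the probability measure proportional to $e^{-y}\pi(dy)$ is infinitely divisible. It has bounded support, so it is a point mass [25, Corollary 24.4]. Its support contains 0. Hence $\pi$ is the unit mass at 0, which proves the asymptotic equivalences.

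If $N_n(x)\to\infty$, Lemma 3.4 now gives $L=\frac12\log(m(x)/\mu)+o(1)$. Since $\sigma^2\sim nm(x)$, we get $B\to1$. The last claim follows from Proposition 4.1, (4.1) and Lemma 4.2(b) and (c). ∎

### 5.3. End of the proof of Theorem 2.4

The first equivalence in (b) follows from (a), because $J\asymp\kappa$. For the second, write $x=x_n$ and pass to a subsequence along which $N_n(x)\to N\in[0,\infty]$.

Suppose that $n\kappa(x)\to0$. If $N=0$, use Lemma 5.1. Otherwise $x^2\kappa(x)/m(x)\to0$, and Lemma 5.2 settles the case $N=\infty$. If $0<N<\infty$, that lemma gives, for fixed $y<1$,
$$
n\kappa(yx)\le n\kappa(x)+\frac{n(m(x)-m(yx))}{(yx)^2}\to0,\qquad N_n(yx)\to N/y^2 .
$$
Letting $y\to0$ slowly reduces this case to $N=\infty$.

Conversely, suppose that $n\kappa(x)$ has a positive finite limit, so that $N>0$. We show that $\mathbb P(C_{n,1}>x)$ does not tend to 0. If $N=\infty$, this follows from Lemma 5.2.

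If $N<\infty$, then $\sigma\asymp x$, and along a further subsequence $(V-n)/\sigma$ converges to an infinitely divisible law. Since $m(yx)\ge c\sqrt y\,m(x)$ for fixed $y\le1$, this law has a Gaussian part, or its Lévy measure does not integrate $y\wedge1$. Its convolution square root therefore has support $\mathbb R$ [25, Theorem 24.10]. By (4.6), that root also has a bounded continuous density. It follows that $\varphi>0$ everywhere.

By (3.2) and Lemma 3.2, $\kappa(Ax)\le\kappa(x)/2$ for a large fixed $A$. Proposition 4.1 and (4.5) then give
$$
\mathbb P(C_{n,1}>x)\ge\sum_{x<k\le Ax}\Lambda_{k,-1}\,G_{n,x}(k,-1)\ge c. \qquad\blacksquare
$$

## 6. Convergence under regular variation

In this section we assume $(\mathrm R_\alpha)$ and write $b=b_n$. By Lemma A.1, $\kappa$ varies regularly with index $-\rho$.

For $\alpha>1$, let $\gamma_s$ be the constants of Lemma A.3. Since $u$ has index $1/\alpha$ and $\mu u(1/b)/b\sim1/n$, that lemma gives
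$$
(b/\delta)\,\Lambda_{k,s}\to\gamma_st^{s\rho-1}\qquad\text{if }k/b\to t>0\text{ and }k+2s\in\delta\mathbb Z. \tag{6.1}
$$
For $\alpha=1$, put $\gamma_{-1}=2$ and $\gamma_s=0$ for $s\ge0$. In both cases, let $\Lambda(t)=\sum_{s\ge-1}\gamma_st^{s\rho-1}$.

**Lemma 6.1.** *(a) The measure with mass $\sum_s\Lambda_{k,s}$ at $k/b$ converges vaguely on $(0,\infty)$ to the locally finite measure $\Lambda(t)\,dt$. For fixed $y>0$ and $p>\rho$, the sums $\sum_{k\le yb}\sum_s(k/b)^p\Lambda_{k,s}$ are bounded.*

*(b) Let $x/b\to y>0$. Then $G_{n,x}(k,s)\le Ke^{Kk/b}$. If $k\in d\mathbb Z$, $k/b\to t\ge0$ and $s$ is fixed, then $G_{n,x}(k,s)\to G_y(t)$. The function $G$ is continuous and depends only on $\alpha$. For $\alpha=1$, $G_y(t)=e^{-1/y^2}$.*

*Proof.* Suppose first that $\alpha=1$. Lemma A.1 gives $n\kappa(x)\to y^{-2}$, and Karamata's theorem gives $x^2\kappa(x)=o(m(x))$ as $x\to\infty$. So $N_n(x)\to\infty$, and Lemma 5.2 applies. By that lemma and the proof of Lemma 3.4, the terms with $s\ge0$ have vanishing total mass on compact subsets of $(0,\infty)$. This gives the vague convergence. Also $J\sim\kappa$ by (3.4), $\theta_xb\to0$, $b/\sigma\to0$ and $B\to1$. The limit in (b) follows from (4.5).

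Suppose now that $\alpha>1$. For each $y>0$ we have $N_n(yb)\asymp y^{-\rho}$ for large $n$, with constants independent of $y$. Lemma 3.4(b) allows us to sum (6.1) over $s$, which gives the vague convergence. Karamata's theorem and Lemma 3.4 control the small components:
$$
\lim_{\eta\to0}\limsup_n\sum_{k\le\eta b}\Big((k/b)^2\Lambda_{k,-1}+(k/b)\Lambda_{k,0}+\sum_{s\ge1}\Lambda_{k,s}\Big)=0 .
$$

Write (3.3) as $\sum_{k\le x}q_k(e^{k\theta_x}-1)=\mathbb P(T>x)$. Every limit point $v$ of $x\theta_x$ then solves
$$\int_0^1(e^{vt}-1)t^{-\rho}\,dt=\frac1{\rho-1}.$$
This equation has a unique solution $v$, so $x\theta_x\to v$. It follows that $\sigma/b$ has a positive limit, and that $(V-n)/b$ converges to the law with log-characteristic function
$$
\eta\mapsto\int_0^ye^{vt/y}\big((e^{i\eta t}-1)\Lambda(t)-i\eta\gamma_{-1}t^{-\rho}\big)\,dt .
$$
Let $\varphi_y$ be its density. By (3.5) and Lemma 3.4,
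$$
nJ(x)\to\mathcal J_y:=\gamma_{-1}\Big(\frac{y^{-\rho}}\rho+\int_0^y\chi(vt/y)\,t^{-\rho-1}dt\Big),
$$
$$
L-W_0(e^{-1/b})\to\mathcal L_y:=\int_0^\infty\Big(\mathbf 1_{t\le y}\,e^{vt/y}\sum_{s\ge0}\gamma_st^{s\rho-1}-\gamma_0\frac{e^{-t}}t\Big)dt .
$$
Finally, $R(e^{-1/b})\sim bu(1/b)/\alpha\sim b^2/(\alpha\mu n)$. Hence (4.5) gives the limit
$$
G_y(t)=\sqrt{2\pi/\alpha}\;\exp\big(vt/y-\mathcal J_y+\mathcal L_y\big)\,\varphi_y(-t). \tag{6.2}
$$
It is continuous because the convergence holds along all approximating sequences.

In both cases, the bound in (a) follows from Karamata's theorem for $s=-1$ and from Lemma 3.4 for $s\ge0$. The bound in (b) is Lemma 4.2(a). ∎

*Proof of Theorem 2.2.* By Theorem 2.4(b), $C_{n,1}/b$ is tight. Since $b=O(n^{2/3})$, (4.1) gives $\mathbb P(\mathcal E_n)\to1$. Proposition 4.1 with $r=1$ and Lemma 6.1 show that, for fixed $y>0$ and $p'>\rho$,
$$
\mathbb E\Big[\sum_j(C_{n,j}/b)^{p'};\ C_{n,1}\le yb,\ \mathcal E_n\Big]=O(1).
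$$
A set of nonincreasing nonnegative sequences that is bounded in $\ell^{p'}$ is relatively compact in $\ell^p$ for $p>p'$. Hence $\mathcal C_n/b$ is tight in $\ell^p$ for every $p>\rho$.

Let $\xi$ be a subsequential limit. The same first-moment formula shows that any given $y>0$ is a.s. not an entry of $\xi$. For $r\ge0$ and continuous $\phi$ with compact support in $(0,\infty)^r$, Proposition 4.1 and Lemma 6.1 yield
$$
\mathbb E\sum_{j_1,\dots,j_r\text{ distinct}}\phi(\xi_{j_1},\dots,\xi_{j_r})\,\mathbf 1_{\{\text{all other entries are}\,\le y\}}
=\int\phi(t)\,G_y\Big(\sum_it_i\Big)\prod_i\Lambda(t_i)\,dt_i . \tag{6.3}
$$
To justify the passage to the limit, note that the sum vanishes unless the largest entry is below a fixed constant. On that event, Proposition 4.1 bounds all factorial moments of the number of entries above any fixed positive level. This gives uniform integrability.

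Taking $\phi$ supported in $(y,\infty)^r$, for every $r$, we see that (6.3) determines the law of the entries exceeding $y$. So the law of $\xi$ is unique and depends only on $\alpha$. For $\alpha=1$, (6.3) describes the Poisson process with intensity $2t^{-3}dt$. For each $\alpha\in(1,2]$, some law $\nu$ satisfies the hypotheses of [19] recalled in Section 2. For that law the limit is $\xi^\alpha$, so it is $\xi^\alpha$ for every law satisfying $(\mathrm R_\alpha)$.

By (6.3) with $r=2$, the positive entries are distinct. Let $Z_\eta=\#\{j:\xi_j>\eta\}$ and $z_\eta=\int_\eta^y\Lambda(t)\,dt$. As $\eta\to0$, we have $z_\eta\sim\gamma_{-1}\eta^{-\rho}/\rho$, and the normalized measure $\Lambda(t)\,dt/z_\eta$ on $(\eta,y]$ concentrates at 0. Apply (6.3) with $r=0,1,2$ and use the continuity of $G_y$ at 0. This gives
$$
\mathbb E\big[(Z_\eta/z_\eta-1)^2;\ \xi_1\le y\big]\to0 .
$$
As $y$ is arbitrary, $\eta^\rho Z_\eta\to\gamma_{-1}/\rho>0$ in probability. Thus all entries are positive. Moreover $\sum_j\xi_j^\rho=\infty$ a.s., since a finite sum would force $\eta^\rho Z_\eta\to0$. ∎

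*Proof of Theorem 2.3.* By Proposition 4.1 and (4.1), the probability in the theorem lies, up to an error $e^{-cn}$, between the values of
$$G_{n,x}\Big(\sum_i k_i,\sum_i s_i\Big)\prod_i\Lambda_{k_i,s_i}$$
at $x=k_r-1$ and at $x=k_r$. The limit follows from (6.1) and Lemma 6.1(b). It is locally uniform, since it holds along all approximating sequences.

The vectors $(C_{n,i}/b,X_{n,i})_{i\le r}$ are tight in $\{t_1>\dots>t_r>0\}\times\{-1,0,1,\dots\}^r$, apart from ties, which have vanishing probability. For the sizes this is Theorem 2.2. For the excesses it follows from Proposition 4.1 and Lemma 3.4(b). So the limit is a probability density with the stated marginal, and Scheffé's lemma gives the last assertion. ∎

## 7. Necessity of regular variation

Theorem 2.2 shows that condition 3 of Theorem 2.1 implies conditions 1 and 2. We now prove the converses. In this section $a_n$ and $b_n$ are arbitrary normalizing constants.

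Suppose that $(C_{n,1}-a_n)/b_n$ has a limit law, with distribution function $F$ and left endpoint $y_-\ge-\infty$. Set $J=\infty$ on $(-\infty,2)$, and put
$$
H=-\log F,\qquad H_n(y)=nJ(a_n+b_ny).
$$
By Theorem 2.4(a), there is a constant $K_0$ such that, at every continuity point $y$ of $F$,
$$
H(y)-K_0\le\liminf_nH_n(y)\le\limsup_nH_n(y)\le H(y)+K_0 . \tag{7.1}
$$
This includes the case $H(y)=\infty$.

Let $U(t)$ be the least integer $x$ with $tJ(x)\le1$. Then
$$
U(t)=O(t^{2/3}),\qquad\text{but }U(t)\text{ is not }O(t^{1/3}). \tag{7.2}
$$
The first statement holds because $J(x)\le Kx^{-3/2}$. If the second failed, we would have $\kappa(x)=O(x^{-3})$, and hence $\mathbb E[T]<\infty$.

### 7.1. Removing the centering

**Lemma 7.1.** *If $F$ is nondegenerate, it has no atom at $y_-$.*

*Proof.* Suppose otherwise. After a shift, $y_-=0$ and $0<F(0)<1$. Choose a continuity point $y_0>0$ with $F(y_0)<1$. By Theorem 2.4(b), $\liminf H_n(y_0)>0$. Fix an even integer $A>H(0)+K_0$ with $A\liminf H_n(y_0)>1$. By (7.1), for every $\eta>0$ and all large $n$,
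$$
a_n-\eta b_n<U(n/A^3)\le U(n/A)\le a_n+\eta b_n,\qquad U(An)>a_n+y_0b_n .
$$
Take $n=A^{2j+1}$. The increments $U(A^{2j+2})-U(A^{2j})$ are then eventually positive, and the ratio of each to the preceding one tends to infinity. This contradicts the first part of (7.2). ∎

**Lemma 7.2.** *If $F$ is nondegenerate, then $y_-$ is finite and $a_n/b_n\to-y_-$.*

*Proof.* By Lemma 7.1, $H(y)\to\infty$ as $y\downarrow y_-$. Let $n_*=2\lfloor n/4\rfloor$, and put
$$
\beta_n=b_{n_*}/b_n,\qquad\beta_n'=(a_{n_*}-a_n)/b_n .
$$
Then $H_n(\beta_ny+\beta'_n)=(n/n_*)H_{n_*}(y)$, and $n/n_*\to2$.

Let $y>y_-$ be a continuity point with $H(y)>3K_0$. Choose continuity points $y_-<y_1<y_2<y$ such that
$$
H(y_1)>2H(y)+3K_0,\qquad H(y_2)<2H(y)-3K_0 .
$$
By (7.1) and the monotonicity of $H_n$, we have $y_1<\beta_ny+\beta'_n<y_2$ for large $n$. Using two values of $y$ shows that $(\beta_n,\beta'_n)$ is bounded. Moreover, every limit point $(\beta,\beta')$ satisfies
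$$
y_-<\beta y+\beta'<y \tag{7.3}
$$
for all such $y$.

Suppose that $y_-=-\infty$. Then (7.3) forces $\beta\ge1$, so $\limsup b_n/b_{n_*}\le1$. Along powers of 2 we get $b_n=O(n^{1/3})$. Since $\beta_n'$ is bounded, we also get $a_n=O(n^{1/3})$. But (7.1) gives $U(n/A)\le a_n+b_ny$ for a fixed $y$ and a large fixed $A$. This contradicts (7.2).

So $y_-$ is finite, and after a shift $y_-=0$. Now (7.3) gives $\beta'=0$ and $\beta<1$ for every limit point. Hence $\beta_n'\to0$ and $\limsup\beta_n<1$. The recursion $a_n/b_n=\beta_n\,a_{n_*}/b_{n_*}-\beta_n'$ then gives $a_n/b_n\to0$. ∎

### 7.2. End of the proof of Theorem 2.1

By Lemmas 7.1 and 7.2, under either condition 1 or condition 2 we may assume that $a_n=0$ and $F(0)=0$. Then
$$
H^{\leftarrow}(t):=\inf\{y:H(y)\le t\}\in(0,\infty)\qquad\text{for all }t>0 .
$$
Let $A=K_0+1$. As the real number $r$ tends to infinity, with $n=2\lfloor r/2\rfloor$, (7.1) gives for $t>A$
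$$
H^{\leftarrow}(t+A)\le\liminf\frac{U(r/t)}{b_n}\le\limsup\frac{U(r/t)}{b_n}\le H^{\leftarrow}(t-A).
$$

For $\lambda>1$, let $U_*(\lambda)$ and $U^*(\lambda)$ be the lower and upper limits of $U(\lambda r)/U(r)$. Apply the last display at $t$ and $\lambda t$, and then at $t-2A$ and $\lambda t+2A$. For $t>3A$, this gives
$$
U^*(\lambda)\le\frac{H^{\leftarrow}(t-A)}{H^{\leftarrow}(\lambda t+A)}\le U_*\Big(\frac{\lambda t+2A}{t-2A}\Big).
$$
Thus $U^*$ is finite. Letting $t\to\infty$ shows that $U^*=U_*$ at every continuity point of the monotone function $U_*$.

The ratio $U(\lambda r)/U(r)$ therefore has a positive finite limit for all $\lambda$ in a set of positive measure. Hence $U$ varies regularly [3, Theorem 1.4.1]. By (7.2) its index is positive, so its inverse $1/J$ varies regularly too [3, Theorem 1.5.12]. The index $\rho$ of $1/J$ is at least $3/2$ by (7.2), and at most 2 because $\mathbb E[T]=\infty$.

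By Lemma A.2, $\kappa$ varies regularly with index $-\rho$. By Lemma A.1, $(\mathrm R_\alpha)$ holds with $\alpha=1/(\rho-1)$. ∎

## 8. Study of the random simple graph

We prove Theorem 2.5. We use the standard fact that, under (1.1),
$$\mathbb P(\mathcal G_n\text{ is simple})\to e^{-3/4};$$
see [16], or [4, Section 2.1].

Let $w^*_{k,s}$ and $W^*_s$ be the weights and generating functions of the *simple* connected configurations. Proposition 4.1 holds on the event that $\mathcal G_n$ is simple, with $w^*$ in place of $w$. The weights compare as follows.

- The tree weights are unchanged. Hence so are $J$, $\theta_x$ and $\sigma$.
- We have $W_0^*=W_0-Q/2-Q^2/4$. Hence $\sum_k(w_{k,0}-w^*_{k,0})=3/4$, and $\vartheta W_0^*=\frac12Q^2R\,\vartheta Q$.
- For $s\ge1$, let $W_s^-$ be given by (3.6) with $Q^2R$ in place of $R$. It counts the configurations in which every kernel edge is subdivided at least twice, and these are simple. So $W_s^-\le W_s^*\le W_s$ coefficientwise.

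The proof of Lemma A.3 applies to $W_0^*$ and $W_s^-$, with the same constants. Indeed, these functions have the polynomial form used there, and $Q(z)\to1$ as $z\to1$. Thus (6.1) holds for $w^*$.

All upper bounds on the weights remain valid, and $L$ changes by $O(1)$ when $N_n(x)$ is bounded below. So Lemma 4.2 and the proof of Theorem 2.4(a) are unchanged. The estimate (4.1) and Lemma 5.1 survive conditioning on an event whose probability is bounded below.

The value of $L$ up to $o(1)$ was needed only in Lemmas 5.2 and 6.1. There the unicyclic part of $L$ decreases by $3/4+o(1)$, by dominated convergence, and the part with $s\ge1$ keeps its limit. The limit of $(V-n)/\sigma$ is also unchanged. So the limits of $B$ and $G_{n,x}$ are multiplied by $e^{-3/4}$, and this factor cancels when we condition on simplicity. The remaining arguments of Sections 5–7 apply as written. ∎

## Appendix: Three lemmas on regular variation

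**Lemma A.1.** *Let $\alpha\in[1,2]$. Condition $(\mathrm R_\alpha)$ holds if and only if $\kappa$ varies regularly with index $-\rho$. In that case $\Psi$ and $u$ vary regularly at 0, with indices $\alpha$ and $1/\alpha$. If $\alpha=1$, then $n\kappa(b_n)\to1$.*

*Proof.* We have $\mu\Psi''(v)=g'''(1-v)$. By Karamata's Tauberian theorem, $(\mathrm R_\alpha)$ holds if and only if $\Psi''$ varies regularly at 0 with index $\alpha-2$.

Likewise, $\kappa$ has index $-\rho$ if and only if $\sum_{k\le x}k^2q_k$ has index $3-\rho$ [10, VIII.9]. This holds if and only if $\sum_kk^2q_ke^{-\lambda k}$ has index $1/\alpha-2$ at 0.

Now $u'=hR$ and $\vartheta R=R^2(Q+zhf''(h)R)$. Since $R\to\infty$, (3.1) gives, as $\lambda\to0$,
$$
\sum_kk^2q_ke^{-\lambda k}\sim-\mu u''(\lambda)\sim\mu\,\Psi''(u(\lambda))\,u'(\lambda)^3 . \tag{A.1}
$$

Suppose that $\Psi''$ has index $\alpha-2$. By integration, $\Psi'$ and $\Psi$ have indices $\alpha-1$ and $\alpha$. By Lemma 3.1, $u$ has index $1/\alpha$, and $u'\sim1/\Psi'(u)$ has index $1/\alpha-1$. So the terms of (A.1) have index $1/\alpha-2$.

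Conversely, suppose that $-u''$ has index $1/\alpha-2$. By integration, $u'$ and $u$ have indices $1/\alpha-1$ and $1/\alpha$. By (A.1), $\Psi''\circ u$ has index $1-2/\alpha$, so $\Psi''$ has index $\alpha-2$. In both directions, the first integration in the case $\alpha=1$ uses [3, Propositions 1.5.9a and 1.5.9b].

Finally, let $\alpha=1$ and $\lambda=1/b_n$. Then $u\sim1/a_n$ and $u'\sim b_n/a_n$. By Karamata's theorems, the left side of (A.1) is asymptotic to $2b_n^3\kappa(b_n)$, and $\mu\Psi''(u)\sim2a_n^3\mathbb P(D>a_n)$. Hence $\kappa(b_n)\sim\mathbb P(D>a_n)\sim1/n$. ∎

**Lemma A.2.** *If $J$ varies regularly with index $-\rho$, where $3/2\le\rho\le2$, then so does $\kappa$.*

*Proof.* It suffices to show that $k\theta_k$ converges, say to $v$. For then (3.4) gives $j_k=(e^v+o(1))q_k/k$, and so $J\sim e^v\kappa$.

By (3.4), $m(k)\asymp\sum_{3\le i\le k}i^2j_i$ for large $k$. If $\rho=2$, Karamata's theorem gives $k^2J(k)=o(m(k))$. Then $k\theta_k\to0$ by Lemma 3.2.

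Let $\rho<2$, so that $m(k)\asymp k^2J(k)$. Put $\Delta_k=\theta_{k-1}-\theta_k\ge0$ and $\tilde m_k=\sum_{i<k}iq_ie^{i\theta_k}$. Subtracting two instances of (3.3) gives
$$
\sum_{i<k}q_ie^{i\theta_k}(e^{i\Delta_k}-1)=q_ke^{k\theta_k}.
$$
Hence $k\Delta_k\le k^2j_k/m(k-1)\le Kj_k/J(k-1)$, which tends to 0 by regular variation. Using (3.4) again, we obtain
$$
\Delta_k=(1+o(1))\frac{kj_k}{\tilde m_k},\qquad
\tilde m_k=(1+o(1))\sum_{3\le i<k}i^2j_i\,e^{-i(\theta_i-\theta_k)}. \tag{A.2}
$$

Let $v_k=\rho k^2J(k)/\tilde m_k$. Its lower and upper limits $\underline v$ and $\overline v$ are positive and finite. If $i/k\to y\in(0,1]$, regular variation of $J$ gives
$$
i\sum_{i<l\le k}\frac{j_l}{\rho\,lJ(l)}\to y\int_y^1t^{-2}\,dt=1-y .
$$
By the first part of (A.2), it follows that
$$
\underline v(1-y)-o(1)\le i(\theta_i-\theta_k)\le\overline v(1-y)+o(1). \tag{A.3}
$$

By Karamata's theorem, the measure with mass $i^2j_i/(\rho k^2J(k))$ at $i/k$, for $3\le i<k$, converges weakly to $y^{1-\rho}dy$ on $[0,1]$. Insert (A.3) into the second part of (A.2). This yields
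$$
\frac1{\overline v}\ge\int_0^1y^{1-\rho}e^{-\overline v(1-y)}dy,\qquad
\frac1{\underline v}\le\int_0^1y^{1-\rho}e^{-\underline v(1-y)}dy .
$$
In other words, $\Phi(\overline v)\le0\le\Phi(\underline v)$, where
$$
\Phi(v)=v\int_0^1y^{1-\rho}e^{vy}\,dy-e^v=-1+\sum_{l\ge1}\frac{\rho-1}{l+1-\rho}\,\frac{v^l}{l!}.
$$
The function $\Phi$ is strictly increasing on $[0,\infty)$. Hence $\underline v=\overline v=:v$. In (A.3) we have $i\theta_k\le Ky+o(1)$, so letting $y\to0$ gives $i\theta_i\to v$. ∎

**Lemma A.3.** *Assume $(\mathrm R_\alpha)$ with $\alpha>1$. For each $s\ge-1$ there is $\gamma_s>0$, depending only on $\alpha$ and $s$, such that*
$$
w_{k,s}\sim\frac{\delta\gamma_s}k\Big(\frac{\mu\,u(1/k)}k\Big)^{-s}\qquad\text{as }k\to\infty\text{ with }k+2s\in\delta\mathbb Z .
$$

*Proof.* Fix $s$, and let $F_s(\lambda)=\sum_kk^3w_{k,s}e^{-\lambda k}$ for $\operatorname{Re}\lambda>0$.

*Asymptotics on the real axis.* All derivatives of $\Psi$ are monotone. The convergence $\Psi(vy)/\Psi(v)\to y^\alpha$ may therefore be differentiated repeatedly in $y$. At $z=e^{-\lambda}$, as $\lambda\to0$, this gives
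$$
R\sim\frac u{\alpha\lambda},\qquad g^{(i)}(h)=\mu\lambda u^{1-i}\big(|\alpha(\alpha-1)\cdots(\alpha-i+2)|+o(1)\big)\quad(i\ge3).
$$
For $s\ge1$, (3.6) shows that $(\mu\lambda u)^sW_s$ converges to a constant depending only on $\alpha$ and $s$. The constant is positive, because the cubic kernels contribute. For the other two values of $s$,
$$
\vartheta^2W_{-1}\sim\frac{\mu u}{\alpha\lambda},\qquad \vartheta W_0=\frac{\vartheta R}{2R}\sim\frac{\alpha-1}{2\alpha\lambda}.
$$
In all cases, the monotone density theorem gives
$$
F_s(\lambda)\sim\gamma_s\,\Gamma(s\rho+3)\,\lambda^{-3}\big(\mu\lambda u(\lambda)\big)^{-s}, \tag{A.4}
$$
which defines $\gamma_s>0$. So $F_s$ varies regularly at 0, with index $-s\rho-3<-1$.

*A bound off the axis.* Let $z=e^{-\lambda-it}$, with $0<\lambda\le1$ and $|t|\le\pi/\delta$. If $\tau'$ is an independent copy of $\tau$, then $|h(z)|^2\le\mathbb E[(\cos t(\tau-\tau'))^+]$. Restricting to $\tau'=1$, we get
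$$
1-|h(z)|^2\ge f(0)\,\mathbb E\big[1-(\cos t(\tau-1))^+\big]\ge c\,u(|t|).
$$
For small $t$, the last inequality follows by restricting to $1\le(\tau-1)|t|\le2$, since $\mathbb P(\tau>x)\sim u(1/x)/\Gamma(1-1/\alpha)$. For $t$ away from 0 it follows by continuity, since $\tau-1$ takes every value $k-1$ with $\nu_k>0$.

By Lemma 3.1, there is therefore a small $c$ such that $|h(z)|\le h(z')$, where $z'=e^{-\lambda'}$ and $\lambda'=\max(\lambda,c|t|)\le1$. Consequently,
$$
|z|\le ez',\qquad|g^{(i)}(h(z))|\le g^{(i)}(h(z')),\qquad|R(z)|\le\frac1{\Psi'(u(\lambda'))}\le KR(z').
$$
By Lemma 3.3 and the formulas for $\vartheta h$ and $\vartheta R$, the function $\vartheta^3W_s$ is a polynomial with nonnegative coefficients in $z$, $h$, $R$ and the $g^{(i)}(h)$. Hence
$$
|F_s(\lambda+it)|\le KF_s\big(\max(\lambda,c|t|)\big). \tag{A.5}
$$

*Inversion.* The coefficients $w_{k,s}$ vanish unless $k+2s\in\delta\mathbb Z$. For $k$ in this class,
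$$
\frac{k^4w_{k,s}}{\delta F_s(1/k)}=\frac1{2\pi}\int_{-\pi k/\delta}^{\pi k/\delta}e^{1+it}\,\frac{F_s((1+it)/k)}{F_s(1/k)}\,dt .
$$
By (A.4) and Vitali's theorem, the ratio in the integrand tends to $(1+it)^{-s\rho-3}$. By (A.5) and Potter's bounds, it is dominated by an integrable function. The right side thus tends to $1/\Gamma(s\rho+3)$, and (A.4) completes the proof. ∎

## References

[1] D. Aldous, Brownian excursions, critical random graphs and the multiplicative coalescent. *Ann. Probab.* 25 (1997), 812–854.

[2] R. Arratia, A. D. Barbour and S. Tavaré, *Logarithmic Combinatorial Structures: A Probabilistic Approach*. EMS, 2003.

[3] N. H. Bingham, C. M. Goldie and J. L. Teugels, *Regular Variation*. Cambridge Univ. Press, 1987.

[4] G. Conchon-Kerjan and C. Goldschmidt, The stable graph: the metric space scaling limit of a critical random graph with i.i.d. power-law degrees. *Ann. Probab.* 51 (2023), 1–69.

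[5] U. De Ambroggio, Small maximal clusters are very unlikely in critical random graphs. arXiv:2406.12451.

[6] É. de Panafieu and L. Ramos, Graphs with degree constraints. arXiv:1506.03061.

[7] S. Dhara, R. van der Hofstad, J. S. H. van Leeuwaarden and S. Sen, Critical window for the configuration model: finite third moment degrees. *Electron. J. Probab.* 22 (2017).

[8] S. Dhara, R. van der Hofstad, J. S. H. van Leeuwaarden and S. Sen, Heavy-tailed configuration models at criticality. *Ann. Inst. Henri Poincaré Probab. Stat.* 56 (2020), 1515–1558.

[9] S. Dovgal and V. Ravelomanana, Shifting the phase transition threshold for random graphs and 2-SAT using degree constraints. arXiv:1704.06683.

[10] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. Wiley, 1971.

[11] C. Goldschmidt, B. Haas and D. Sénizergues, Stable graphs: distributions and line-breaking construction. arXiv:1811.06940.

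[12] H. Hatami and M. Molloy, The scaling window for a random graph with a given degree sequence. *Random Structures Algorithms* 41 (2012), 99–123.

[13] R. van der Hofstad, S. Janson and M. Luczak, Component structure of the configuration model: barely supercritical case. *Random Structures Algorithms* 55 (2019), 3–55.

[14] R. van der Hofstad, W. Kager and T. Müller, A local limit theorem for the critical random graph. *Electron. Commun. Probab.* 14 (2009), 122–131.

[15] S. Janson, The largest component in a subcritical random graph with a power law degree distribution. *Ann. Appl. Probab.* 18 (2008), 1651–1668.

[16] S. Janson, The probability that a random multigraph is simple. *Combin. Probab. Comput.* 18 (2009), 205–225.

[17] S. Janson, D. E. Knuth, T. Łuczak and B. Pittel, The birth of the giant component. *Random Structures Algorithms* 4 (1993), 233–358.

[18] S. Janson and J. Spencer, A point process describing the component sizes in the critical window of the random graph evolution. *Combin. Probab. Comput.* 16 (2007), 631–658.

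[19] A. Joseph, The component sizes of a critical random graph with given degree sequence. *Ann. Appl. Probab.* 24 (2014), 2560–2594.

[20] I. Kortchemski and L. Richier, Condensation in critical Cauchy Bienaymé–Galton–Watson trees. *Ann. Appl. Probab.* 29 (2019), 1837–1877.

[21] T. Łuczak, B. Pittel and J. C. Wierman, The structure of a random graph at the point of the phase transition. *Trans. Amer. Math. Soc.* 341 (1994), 721–748.

[22] M. Molloy and B. Reed, A critical point for random graphs with a given degree sequence. *Random Structures Algorithms* 6 (1995), 161–179.

[23] B. Pittel, On the largest component of the random graph at a nearcritical stage. *J. Combin. Theory Ser. B* 82 (2001), 237–269.

[24] O. Riordan, The phase transition in the configuration model. *Combin. Probab. Comput.* 21 (2012), 265–299.

[25] K. Sato, *Lévy Processes and Infinitely Divisible Distributions*. Cambridge Univ. Press, 1999.

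[26] E. M. Wright, The number of connected sparsely edged graphs. *J. Graph Theory* 1 (1977), 317–330.
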